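\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand\lra{\longrightarrow}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\mh{\mathcal H}
\newcommand\mo{\mathcal O}
\newcommand\mx{\mathcal X}
\newcommand\my{\mathcal Y}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\begin{document}
\title[Finiteness of split Calabi--Yau threefolds]
{Finiteness of split modular Calabi--Yau threefolds in families}
\author{Claude}
\date{Autonomous unpublished manuscript}
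\maketitle

\section*{Introduction}

The middle cohomology of a rigid Calabi--Yau threefold over $\QQ$ is the
Galois representation of a weight four newform (\cite{GY}). Classical
newforms also describe those non--rigid threefolds whose middle
cohomology breaks into two--dimensional pieces. In the examples of this
kind found by Hulek and Verrill (\cite{HV}) and by Cynk and Meyer
(\cite{CM}) the decomposition has the shape
\begin{equation}\label{eq:split}
H^{3}_{\text{\'et}}(X_{\bar\QQ},\QQ_{\ell})\cong
\rho_{f,\ell}\oplus\rho_{g,\ell}(-1)^{\oplus h},\qquad h=h^{12}(X),
\end{equation}
with $f$ of weight four and $g$ of weight two. Cynk and Meyer noticed
that each family yields only finitely many examples, and conjectured
that split members are isolated in every family. Candelas, de la Ossa,
Elmi and van Straten (\cite{COES}) raised the corresponding finiteness
question for rank two attractor points.

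Griffiths transversality shows that such a splitting cannot deform
(cf.\ \cite{Moore} and \cite[\S4]{CM}), but this does not exclude
infinitely many split members. Over a one--dimensional base, finiteness
of the rational ones follows from the open image theorem of Cadoret and
Tamagawa (\cite{CT}). That theorem rests on the Mordell conjecture, and
its analogue for bases of higher dimension is open. For one
Hulek--Verrill pencil, Fu (\cite{Fu}) studied the $p$--adic rigidity of
the split point, and Xiao and Wu (\cite{XW}) showed by a $31$--adic
computation that there is no other rational one.

We will prove that \emph{every family of Calabi--Yau threefolds over
$\QQ$, with any number of moduli, has only finitely many rational
members satisfying \eqref{eq:split} for all $\ell$}, up to isomorphism
over $\bar\QQ$. There is no hypothesis on the monodromy or the
degenerations of the family, on the reduction of the members, or on the
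forms $f$ and $g$.

The main point is that, after a quadratic twist and away from a proper
closed subset of the base, every large prime in the levels of $f$ and
$g$ is a prime of congruence between $\rho_{f}$ and $\rho_{g}(-1)$. By an
argument that goes back to Serre (\cite[\S8]{Serre}), the product of the
congruence primes is at most a power of the logarithm of the levels. So
the levels are bounded. We finish with a $p$--adic period map, in the
manner of Lawrence and Venkatesh (\cite{LV}).

Serre's argument needs a strong form of the Chebotarev theorem. We obtain
it from the zero--free half--plane for Dedekind zeta functions in the
recent preprint \cite{Liu}, which builds on \cite{OA}. A reader who
prefers not to rely on these preprints may read the finiteness statements
as conditional on the generalized Riemann hypothesis. The results on
congruence primes in sections~\ref{sec:cong} and~\ref{sec:rest} use
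neither. For splittings with several different weight two forms we prove
finiteness only under a condition on the bad primes.

\section{Split members of a family}\label{sec:results}

A \emph{family} will be a smooth projective morphism $\mx\lra S$ of
varieties over $\QQ$ whose fibers are Calabi--Yau threefolds (trivial
canonical bundle, $h^{10}=h^{20}=0$). Newforms have rational coefficients
and trivial character. We use geometric Frobenius elements, and
$\rho_{f,\ell}$ has Hodge--Tate weights $0$ and $w-1$ if $f$ has weight
$w$.

We say that a Calabi--Yau threefold $X$ over $\QQ$ \emph{contains} a
weight four newform $f$ if for every prime $\ell$ there is a
decomposition of Galois representations
\[
V_{\ell}:=H^{3}_{\text{\'et}}(X_{\bar\QQ},\QQ_{\ell})
=A_{\ell}\oplus B_{\ell},\qquad A_{\ell}\cong\rho_{f,\ell}.
\]
Then $B_{\ell}$ has Hodge--Tate weights $1$ and $2$, so it is orthogonal
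to $A_{\ell}$. We call $X$ \emph{split} if moreover
$B_{\ell}\cong\rho_{g,\ell}(-1)^{\oplus h}$ for a weight two newform $g$
and all $\ell$.

For $\sigma\in\Gal(\bar\QQ/\QQ)$ let $\Res_{\ell}(\sigma)\in\ZZ_{\ell}$
be the resultant of the characteristic polynomials of $\sigma$ on
$A_{\ell}$ and on $B_{\ell}$. We call $\ell$ a \emph{congruence prime} if
$\ell$ divides $\Res_{\ell}(\sigma)$ for all $\sigma$. For a split
threefold this means that $a_{q}(f)\equiv q\,a_{q}(g) \pmod\ell$ for
almost all primes $q$. The notion does not change when both summands are
twisted by the same quadratic character.

The analytic input is the following consequence of the main theorem
of~\cite{Liu}.
\begin{itemize}
\item[(Z)] There is an absolute constant $\theta<1$ such that no Dedekind
zeta function has a zero with real part greater than $\theta$.
\end{itemize}

\begin{theorem}\label{thm:main}
In every family $\mx\lra S$ the split members $X_{s}$, $s\in S(\QQ)$,
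form finitely many isomorphism classes over $\bar\QQ$.
\end{theorem}

When nothing is assumed about $B_{\ell}$ we get the following.

\begin{theorem}\label{thm:general}
For every family $\mx\lra S$ there is a constant $C$ such that the
following holds for the members $X_{s}$, $s\in S(\QQ)$, which contain a
weight four newform $f=f_{s}$.
\begin{enumerate}
\item Every prime $p>C$ which divides the level of $f$ exactly once is a
congruence prime.
\item The product of the primes which divide the level of $f$ exactly
once is at most $C(\log 3M_{s})^{C}$, where $M_{s}$ is the product of the
primes of bad reduction of $X_{s}$.
\item Let $\mathcal P$ be a finite set of primes. The members for which
every prime of bad reduction outside $\mathcal P$ divides the level of
$f$ exactly once form finitely many isomorphism classes over $\bar\QQ$.
\end{enumerate}
\end{theorem}

Statement (Z) is used in theorem~\ref{thm:main} and in parts (2) and (3)
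of theorem~\ref{thm:general}. By the theorems of Matsusaka and
Koll\'ar--Matsusaka, polarized Calabi--Yau threefolds of bounded degree
are parametrized by open subsets of finitely many Hilbert schemes. This
gives

\begin{cor}
For every $d$ there are, up to isomorphism over $\bar\QQ$, only finitely
many split Calabi--Yau threefolds over $\QQ$ with an ample line bundle of
degree at most $d$. In particular this holds for quintics and for double
covers of $\mathbb P^{3}$ branched along a smooth octic.
\end{cor}

Fix a relative polarization and let $\mu$ be the map from $S_{\bar\QQ}$
to the coarse moduli space (\cite{Viehweg}). Its differential kills the
kernel of the Kodaira--Spencer map. Let $\Omega$ be a local generator of
the Hodge bundle $F^{3}$. Contraction with $\Omega$ identifies
$H^{1}(\mathcal T_{X})$ with $F^{2}/F^{3}$, so for a tangent vector $\xi$
we have
\begin{equation}\label{eq:torelli}
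\nabla_{\xi}\Omega\in F^{3}\quad\Longrightarrow\quad d\mu(\xi)=0.
\end{equation}

Each statement above concerns a set of rational points. Passing to the
components of its Zariski closure, we may assume that $S$ is irreducible
and that the set is dense. Then $S$ is geometrically irreducible. For the
finiteness statements we must show that $\mu$ is constant. For the others
we argue by Noetherian induction. In both cases we are free to shrink
$S$, and we may assume that $S$ is smooth and $h\geq1$.

\section{Local monodromy}\label{sec:charts}

In this section we set up coordinates near the boundary of the base. We
then show that analytic relations between the local monodromy operators
and the Hodge filtration remain valid $p$--adically for all large $p$.

We apply weak semistable reduction (\cite[Thm.~0.3, Lemma~6.2]{AK}), take
a Galois closure, and resolve equivariantly. After shrinking $S$ we get a
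number field $k\subset\CC$, a smooth projective variety $Y$ over $k$, a
simple normal crossing divisor $D$, and a finite group $\Gamma$ acting on
$(Y,D)$, with the following properties.
\begin{itemize}
\item $Y^{\circ}=Y\setminus D$ is an \'etale Galois covering of $S_{k}$
with group $\Gamma$. An element of $\Gamma$ which fixes a point preserves
every component of $D$ through that point.
\item There is a proper, log smooth and saturated morphism $\my\lra Y$,
with trivial log structure over $Y^{\circ}$, and a morphism
$\my_{Y^{\circ}}\lra\mx_{Y^{\circ}}$ which is birational on every fiber.
\end{itemize}
The local monodromy along $D$ is unipotent. Let $(\mh,\nabla)$ be the
canonical extension to $Y$ of the third de Rham cohomology of
$\mx_{Y^{\circ}}$. It is $\Gamma$--equivariant and carries the Hodge
subbundles $F^{i}$ and a perfect alternating pairing
$\langle\ ,\ \rangle$. It is a direct summand of the relative logarithmic
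de Rham cohomology of $\my$.

For $\tau\in\Gamma$ consider the fixed locus of $\tau$ on an open stratum
of $(Y,D)$, counting $Y^{\circ}$ as a stratum. We cover these finitely
many smooth loci by small connected affine open sets $\Sigma$, and call
the pairs $(\Sigma,\tau)$ \emph{charts}. We enlarge $k$ so that it is
Galois over $\QQ$ and contains the $|\Gamma|$--th roots of unity, and so
that the charts are geometrically connected.

We spread all these data out over $\mo_{k}[1/n]$. For a suitable $n$ the
properties above persist, the logarithmic de Rham cohomology of $\my$ is
locally free, and the charts still cover the fixed loci. A prime is
\emph{large} if it exceeds a bound which depends only on the family and
on these choices. We will increase this bound finitely many times.

Let $\Spec R$ be the model of a chart. We may assume that the completion
of $Y$ along it has coordinate ring $R[[t_{1},\dots,t_{d}]]$, that $\tau$
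acts trivially on $R$ and diagonally on the $t_{i}$, and that $D$ is given
by $\prod_{j\in J}t_{j}=0$. We may also assume that $\mh$ has a frame
adapted to $F^{\bullet}$, with first vector $\Omega\in F^{3}$. The
restriction $\mh_{\Sigma}$ carries the nilpotent residues $r_{j}$,
$j\in J$, and an action of $\tau$, and all these operators commute.

Put $R_{\QQ}=R\otimes\QQ$. Write $u\in R_{\QQ}[[t]]$ as a sum of
homogeneous parts $u^{(m)}$, and let $v_{p}$ denote the order of
divisibility by $p$ with respect to $R_{(p)}[t]$. We call $u$
\emph{moderate} if it converges near every complex point of $\Sigma$ and
there is a $c$ such that
\[
v_{p}(u^{(m)})\geq -cm/p\qquad\text{for all $m$ and almost all $p$.}
\]
Moderate series form a ring. It contains $R_{\QQ}[t]$ and the regular
functions on a neighborhood of $\Sigma$ in $Y$.

\begin{lemma}\label{lem:P}
There is a unique isomorphism
$P:\mh_{\Sigma}\otimes R_{\QQ}[[t]]\lra\mh\otimes R_{\QQ}[[t]]$ with
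$P\equiv1 \pmod t$ which, in the $t$--directions, carries
$d+\sum r_{j}\,dt_{j}/t_{j}$ to $\nabla$. The entries of $P$ and $P^{-1}$
are moderate. The endomorphisms
\[
N_{j}=Pr_{j}P^{-1},\qquad\gamma=P\tau P^{-1}
\]
are horizontal, and $\gamma^{-1}$ is the semisimple part of the monodromy
of a loop in $S(\CC)$. In particular $\gamma$ is symplectic and rational.
\end{lemma}

\begin{proof}
Existence, uniqueness and complex convergence are the usual normal form
of an integrable connection with nilpotent residues. By uniqueness $P$ is
$\tau$--equivariant. By integrability the part of the connection along
$\Sigma$ is independent of $t$ in the new frame, and $r_{j}$ and $\tau$
are horizontal for it.

Let $\sum_{i}G_{i}$, with $G_{i}$ homogeneous of degree $i$, be the
connection matrix for $\sum t_{i}\partial/\partial t_{i}$. Then
\[
(m+\operatorname{ad}G_{0})P^{(m)}=-\sum_{i\geq1}G_{i}P^{(m-i)}.
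\]
As $G_{0}=\sum r_{j}$ is nilpotent, $(m!)^{b}P^{(m)}$ has entries in
$R[t]$ for $b=2\operatorname{rk}\mh$. Since $v_{p}(m!)\leq m/(p-1)$, the
matrix $P$ is moderate. The dual connection gives the same for $P^{-1}$.

Finally, rotating the coordinates $t_{i}$ joins a point $y$ to $\tau y$.
The image of this path in $S$ is a loop, whose monodromy is
$\gamma^{-1}$ times the exponential of a combination of the $N_{j}$.
\end{proof}

Let $K$ be the fraction field of the Witt vectors of $\bar{\mathbb
F}_{p}$, with an embedding of $k$ and with the valuation $v(p)=1$. A
\emph{$p$--adic point} of the chart is a point $y\in Y^{\circ}(L)$, where
$[L:K]\leq|\Gamma|$, whose reduction lies in $\Spec R$. Then
$v(t_{i}(y))\geq1/|\Gamma|$. So for almost all $p$ a given moderate series
converges at all such points, and its value is integral and congruent to
its constant term modulo the maximal ideal of $\mo_{L}$.

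\begin{lemma}\label{lem:transfer}
Let $u,u_{1},\dots,u_{e}$ be moderate and suppose that
$u\in(u_{1},\dots,u_{e})$ in $R_{\QQ}[[t]]$. Then for almost all $p$ and
all $p$--adic points $y$ of the chart,
$v(u(y))\geq\min_{i}v(u_{i}(y))$.
\end{lemma}

\begin{proof}
We use division by a standard basis. Adding $R_{\QQ}[t]$--linear
combinations of the $u_{i}$ to the list, we may assume that their initial
forms $\bar u_{i}$, of degrees $d_{i}$, generate the ideal of all initial
forms. For almost all $p$ the $\bar u_{i}$ are $p$--integral, and
$R_{(p)}[t]/(\bar u_{i})$ has no $p$--torsion by generic flatness.

Put $w(a)=\inf_{m}(v_{p}(a^{(m)})+cm/p)$, where $c/2$ is a constant that
works for $u$ and all $u_{i}$ in the definition of a moderate series. For
almost all $p$ we have $w(u)\geq0$ and $w(u_{i})\geq cd_{i}/p$, because
the parts of $u_{i}$ of degree less than $2d_{i}$ are $p$--integral.

Let $a$ be an element of the ideal, of order $m$, with $w(a)\geq0$. By the
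absence of torsion $a^{(m)}=\sum b_{i}\bar u_{i}$ with $b_{i}$ homogeneous
of degree $m-d_{i}$ and $v_{p}(b_{i})\geq v_{p}(a^{(m)})$. Then
$w(b_{i})\geq-cd_{i}/p$, and $a-\sum b_{i}u_{i}$ has larger order and
still satisfies $w\geq0$. Starting from $a=u$ we obtain
$u=\sum h_{i}u_{i}$ with $w(h_{i})\geq-cd_{i}/p$. The $h_{i}$ converge at
$y$, so
\[
v(u(y))\geq\min_{i}v(u_{i}(y))-c\max_{i}d_{i}/p .
\]
The valuations lie in $[L:K]^{-1}\ZZ\cup\{\infty\}$, so the last term can
be dropped for almost all $p$.
\end{proof}

The maximal ideals of the Noetherian ring $R_{\QQ}[[t]]$ are the closed
points of $\Sigma$. By faithful flatness, an ideal membership between
moderate series can therefore be checked in the analytic local rings at
the complex points of $\Sigma$.

\begin{lemma}\label{lem:closed}
Let $u,u_{1},\dots,u_{e}$ be moderate. Suppose that near each complex
point of $\Sigma$ the set $\{u_{1}=\dots=u_{e}=0,\ u\neq0\}$ is contained
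in a proper algebraic subset of $Y_{\CC}$. Then there is a proper closed
subset of $Y$ which, for almost all $p$, contains all $p$--adic points of
the chart satisfying the same conditions.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a minimal prime over $\mathfrak b=(u_{i})$ with
$u\notin\mathfrak p$, and let $x$ be a closed point of $V(\mathfrak p)$.
Fix an affine neighborhood of $\Sigma$ in $Y$. By the analytic
Nullstellensatz there is a non--zero regular function $a$ on it, with
complex coefficients, such that $au$ lies in the radical of $\mathfrak b$
in the completed local ring at $x$ over $\CC$. This radical is generated
by series over $\bar\QQ$. Applying a $\bar\QQ$--linear form
$\CC\lra\bar\QQ$ to all coefficients, and then taking a norm, we may assume
that $a$ is defined over $k$. Then $a\in\mathfrak p$.

Let $a$ now be the product of these functions over all such
$\mathfrak p$. A power of $au$ lies in $\mathfrak b$, so by
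lemma~\ref{lem:transfer} the points in question satisfy $a(y)=0$.
\end{proof}

\section{Reduction at a large prime}\label{sec:padic}

Here we express the $p$--adic Galois representation of a member through
the operators of section~\ref{sec:charts}.

Let $s\in S(\QQ)$ and let $p$ be large. A point $y$ of $Y^{\circ}$ above
$s$ generates a tamely ramified cyclic extension $L$ of $K$, of degree
dividing $|\Gamma|$. A generator $\sigma$ of $\Gal(L/K)$ satisfies
$\sigma y=\tau y$ for some $\tau\in\Gamma$. The reduction of $y$ is fixed
by $\tau$, so $y$ is a $p$--adic point of a chart $(\Sigma,\tau)$. Choose
a uniformizer $\pi$ of $L$ with $\pi^{[L:K]}=p$, and put
\[
m_{j}=\ord_{\pi}t_{j}(y)>0,\qquad N=\sum_{j\in J}m_{j}N_{j}(y).
\]
We write $\gamma$ also for $\gamma(y)$. The fiber of $\mh$ at
$y\in Y(\mo_{L})$ is a self--dual lattice $H$ in
$H_{L}=H^{3}_{\mathrm{dR}}(X_{s})\otimes L$.

\begin{prop}\label{prop:dict}
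\begin{enumerate}
\item The representation $V_{p}$ is semistable over $L$. Under
$D_{\mathrm{st},L}(V_{p})\otimes_{K}L=H_{L}$ the monodromy operator is a
non--zero multiple of $N$, and the linear extension of the action of
$\sigma$ on $D_{\mathrm{st},L}(V_{p})$ is $\gamma^{-1}$.
\item If a Galois equivariant endomorphism of $V_{p}$ preserves the image
of $H^{3}_{\text{\rm\'et}}(X_{s,\bar\QQ},\ZZ_{p})$, then its de Rham
realization preserves $H$.
\end{enumerate}
\end{prop}

We use two results of \v Cesnavi\v cius and Koshikawa on a proper
semistable scheme over a $p$--adic discrete valuation ring with perfect
residue field. The first is the semistable comparison theorem, compatible
with the de Rham comparison (\cite[\S9]{CesK}). The second says that if
the logarithmic de Rham cohomology is torsion free, then it is the lattice
in $D_{\mathrm{dR}}$ which is functorially attached to the integral
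\'etale cohomology (\cite[\S8]{CesK}).

\begin{proof}
After a finite extension of $L$ the log smooth scheme $\my_{y}$ has a
semistable log blow--up (\cite{Saito2}). The blow--up changes neither the
logarithmic de Rham cohomology nor the rational Hyodo--Kato cohomology, so
both results apply to $\my_{y}$. The generic fiber of $\my_{y}$ maps
birationally to $X_{s}$. Hence the integral cohomology of $X_{s}$ is a
direct summand of the cohomology of this fiber. Extending an endomorphism
by zero gives (2).

Since $\sigma y=\tau y$, the homomorphism $R\lra\mo_{L}$ defined by $y$ is
a point $x\in\Sigma(\mo_{K})$, and each non--zero $t_{i}(y)$ has the form
$w_{i}\pi^{m_{i}}$ with $w_{i}\in\mo_{K}^{\times}$. Thus $y$ is the point
$z=\pi$ of the arc $t_{i}=w_{i}z^{m_{i}}$ through $x$, defined over
$\mo_{K}[[z]]$. The pullback of $\my$ to this arc is a log smooth lifting
of the special fiber of $\my_{y}$. By \cite[\S\S3.6, 5]{HK} the
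Hyodo--Kato cohomology is the logarithmic de Rham cohomology at $z=0$. Its
monodromy operator is the residue, and the Hyodo--Kato isomorphism is
parallel transport to $z=\pi$.

On the summand $\mh$ the residue is $\sum m_{j}r_{j}$ and the transport is
$P(y)$. So the $K$--structure given by the comparison theorem is
$P(y)\mh_{x}[1/p]$. It lies in $H_{L}$, hence $V_{p}$ is already
semistable over $L$. For $a\in\mh_{x}$ we get
\[
\sigma(P(y)a)=\tau^{-1}P(\tau y)a=P(y)\tau^{-1}a,
\]
which proves (1).
\end{proof}

Suppose now that $X_{s}$ contains a weight four newform. We obtain an
orthogonal decomposition of filtered spaces $H_{L}=A\oplus B$, stable
under $N$ and $\gamma$, with
\[
F^{2}\cap A=F^{3}=L\Omega .
\]
By weak admissibility the slopes of $B$ lie in $[1,2]$. As $N$ lowers
slopes by one and $\dim A=2$, we have $N^{2}=0$. If $N|_{A}\neq0$, then its
kernel has slope one and so cannot be $F^{3}$. Hence
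\begin{equation}\label{eq:NOmega}
N|_{A}\neq0\quad\Longleftrightarrow\quad N\Omega\neq0 .
\end{equation}

The operator $\sum m_{j}r_{j}$ is horizontal on $\Sigma$, so its square
vanishes on all of $\Sigma$. By \cite{CatK} all positive combinations of
the $r_{j}$ have the same weight filtration. They therefore have the same
image $W_{2}$ and the same kernel $W_{3}=W_{2}^{\perp}$, and each $r_{j}$
maps $\mh_{\Sigma}/W_{3}$ to $W_{2}$. With $r=\sum r_{j}$ and
$N_{0}=\sum N_{j}$ we get
\begin{equation}\label{eq:ker}
\Ker N=\Ker N_{0}(y)=P(y)W_{3},\qquad\im N=P(y)W_{2}.
\end{equation}
At each complex point of $\Sigma$ the filtrations $W$ and $F$ define a
polarized mixed Hodge structure (\cite{Schmid}). In particular
$F^{3}\cap W_{2}=0$, and the Hodge numbers are constant along $\Sigma$. We
say that the chart has \emph{type I} if $F^{3}\subset W_{3}$, and
\emph{type II} otherwise.

\section{Congruence primes}\label{sec:cong}

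In this section we show that, if the monodromy moves the holomorphic
three--form, the two summands are congruent.

\begin{prop}\label{prop:cong}
Let $p$ be large and let $X_{s}$ contain a weight four newform. If $p$ is
not a congruence prime, then $N|_{A}=0$ and $\Omega$ is an eigenvector
of $\gamma$.
\end{prop}

If $p$ is not a congruence prime, some $\Res_{p}(\sigma)$ is a unit. The
projector onto $A_{p}$ is then a polynomial in $\sigma$ with coefficients
in $\ZZ_{p}$. By proposition~\ref{prop:dict} the lattice $H$ is the
orthogonal sum of $A\cap H$ and $B\cap H$, so the pairing on $A\cap H$ is
perfect. It remains to prove the following two lemmas. In both of them the
plane $A$ is determined by the monodromy alone, without any knowledge of
Frobenius.

\begin{lemma}\label{lem:steinberg}
If $N\Omega\neq0$, then the pairing on $A\cap H$ is not perfect.
\end{lemma}

\begin{proof}
We will construct a direct summand $\Lambda\subset H$ containing $N\Omega$
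such that, modulo $\pi$, the vector $\Omega$ is orthogonal to $\Lambda$ and
does not lie in $\Lambda$. This suffices. Indeed, the primitive multiple
$a$ of $N\Omega$ lies in $\Lambda$, so $\Omega$ and $a$ form a basis of
$A\cap H$, and $\pi$ divides $\langle\Omega,a\rangle$. The construction
must not depend on the $m_{j}$, which are unbounded.

For type I we take $\Lambda=P(y)W_{2}$. We have $P(y)\equiv1\pmod\pi$, and
on $\Sigma$ the line $F^{3}$ is orthogonal to $W_{2}$ and meets it
trivially. The same holds modulo every large prime.

For type II the line $F^{3}$ is the $(3,1)$--part of $\mh_{\Sigma}/W_{3}$,
and $r\Omega$ spans $F^{2}\cap W_{2}$. Hence $r_{j}\Omega=c_{j}r\Omega$ for
regular functions $c_{j}$ on $\Sigma$. Each $c_{j}$ is an eigenvalue of the
horizontal endomorphism $r^{-1}r_{j}$ of $\mh_{\Sigma}/W_{3}$, so it is a
constant in $k$. The operators $2\pi i\,r_{j}$ (here $\pi$ is the real
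number) are real and infinitesimally symplectic. Therefore
\[
\bar c_{j}\langle\Omega,r\bar\Omega\rangle
=\langle\Omega,r_{j}\bar\Omega\rangle
=-\langle r_{j}\Omega,\bar\Omega\rangle
=c_{j}\langle\Omega,r\bar\Omega\rangle .
\]
The polarization gives $\langle\Omega,r\bar\Omega\rangle\neq0$, so $c_{j}$
is real. Thus $r_{j}-c_{j}r$ kills both $\Omega$ and $\bar\Omega$, and the
horizontal subbundle
\[
I=\sum_{j}\im(r_{j}-c_{j}r)\subset W_{2}
\]
is orthogonal to both. The vector $r\Omega\in F^{2}$ is orthogonal to
$\Omega$ but not to $\bar\Omega$. Consequently $I\oplus\mo_{\Sigma}r\Omega$
is a subbundle of $W_{2}$ which is orthogonal to $F^{3}$ and meets it
trivially. This persists modulo large primes, so
\[
\Lambda=P(y)I\oplus\mo_{L}N_{0}(y)\Omega
\]
is a direct summand with the required reduction. It contains
\[
N\Omega=\sum_{j}m_{j}(N_{j}-c_{j}N_{0})(y)\Omega
+\Bigl(\sum_{j}m_{j}c_{j}\Bigr)N_{0}(y)\Omega .\qedhere
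\]
\end{proof}

\begin{lemma}\label{lem:additive}
If $N\Omega=0$ and $\Omega$ is not an eigenvector of $\gamma$, then the
pairing on $A\cap H$ is not perfect.
\end{lemma}

\begin{proof}
By \eqref{eq:ker} the reduction of $\Omega$ lies in $W_{3}$. As $p$ is
large, the chart has type I, so $r_{j}\Omega=0$ on $\Sigma$ for all $j$.
The operator $\eta=\gamma-\gamma^{-1}$ is horizontal and infinitesimally
symplectic. On $A$ we have $\det\gamma=1$ and
$\eta=2\gamma-\operatorname{tr}\gamma$, so $\Omega$ and $\eta\Omega$ span
$A$. Let $\mathfrak a\subset R_{\QQ}[[t]]$ be the ideal generated by the
coordinates of $\Omega\wedge\eta\Omega$, and let
$\varphi=\langle\Omega,\eta\Omega\rangle\in\mathfrak a$. We claim that
\begin{equation}\label{eq:loj}
\varphi^{m}\in(t_{1},\dots,t_{d})\,\mathfrak a^{m}\qquad
\text{for some }m\geq1 .
\end{equation}
By lemma~\ref{lem:transfer} this implies that $v(\varphi(y))$ is larger
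than the least valuation of a coordinate of $\Omega\wedge\eta\Omega$ at
$y$. So the pairing is not a unit on a generator of
$\bigwedge^{2}(A\cap H)$, as required.

The claim says that $\varphi$ is nilpotent in the graded ring
$\bigoplus\mathfrak a^{m}/(t)\mathfrak a^{m}$. We may check this near each
complex point of $\Sigma$. There it means that $\varphi$, as a section of
the tautological bundle on the blow--up of $\mathfrak a$, vanishes above
$\Sigma$. So it is enough to consider an analytic arc with parameter $z$,
centered on $\Sigma$ and not contained in $D\cup V(\mathfrak a)$, and to
show that along it $\ord\varphi>\kappa:=\ord\mathfrak a$.

Since $\tau$ preserves $F^{3}$ on $\Sigma$, we have $\kappa\geq1$. Write
$\eta\Omega=a\Omega+z^{\kappa}b$ with a holomorphic function $a$ and a
holomorphic vector $b$. Let $\Omega'=\nabla_{z\,d/dz}\Omega$. It vanishes at
$z=0$ because the residues kill $\Omega$, and it is orthogonal to $\Omega$
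by Griffiths transversality. Hence
\[
z\frac{d\varphi}{dz}=2\langle\Omega',\eta\Omega\rangle
=2z^{\kappa}\langle\Omega',b\rangle=O(z^{\kappa+1}).
\]
As $\varphi(0)=0$, we get $\ord\varphi\geq\kappa+1$.
\end{proof}

If $p$ divides the level of $f$ exactly once, then $N|_{A}\neq0$ by
local--global compatibility at $p$ (\cite{Saito1}). So
proposition~\ref{prop:cong} proves part (1) of theorem~\ref{thm:general}.

\section{The remaining primes}\label{sec:rest}

We now turn to split members and show that, up to a quadratic twist, they
are unramified at the large primes that are not congruence primes. One
kind of family has to be set aside. We call the family \emph{unitary} if
on some chart $\gamma$ acts identically on $F^{2}$ as a scalar
$\zeta\neq\pm1$.

\begin{prop}\label{prop:rest}
Suppose that $\mu$ is not constant. There is a proper closed subset
$Z\subset S$ such that for every split member $X_{s}$ with $s\notin Z$ and
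every large prime $p$ the following holds.
\begin{enumerate}
\item If $N|_{A}=0$, then $N=0$.
\item If the family is not unitary and $p$ is not a congruence prime, then
$N=0$ and $\gamma=\pm1$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{lem:isolated}
Suppose that $\mu$ is not constant. Let $\zeta$ run through the
$|\Gamma|$--th roots of unity. For large $p$, the $p$--adic points $y$ of a
chart outside a fixed proper closed subset of $Y$ have the following
properties.
\begin{enumerate}
\item $F^{2}\cap\Ker\psi(y)\neq F^{3}$ for $\psi=N_{0}$ and for
$\psi=\gamma-\zeta$.
\item If the family is not unitary and $\zeta\neq\pm1$, then $\gamma(y)$
does not act on $F^{2}$ as the scalar $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equality $F^{2}\cap\Ker\psi=F^{3}$ means that $\psi\Omega=0$ and
that some $h\times h$ minor $u$ of $\psi|_{F^{2}}$ is non--zero. Near a
complex point of $\Sigma$ the set $\psi\Omega=0$ has finitely many
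irreducible components. Take one which is not contained in
$D\cup\{u=0\}$, and a tangent vector $\xi$ at a general point of it. Since
$\psi$ is horizontal,
\[
\nabla_{\xi}\Omega\in F^{2}\cap\Ker\psi=F^{3}.
\]
By \eqref{eq:torelli} the component lies in the closure of a fiber of
$\mu$, which is a proper algebraic subset. Now apply
lemma~\ref{lem:closed}.

(2) Let $y$ be a complex point outside $D$ at which $\gamma=\zeta$ on
$F^{2}$. Since $\gamma$ is real, it acts as $\bar\zeta$ on $\bar F^{2}$. So
it is a rational endomorphism of the Hodge structure. Near $y$ the locus
$(\gamma-\zeta)F^{2}=0$ coincides with the locus where $\gamma$ remains a
Hodge class, because the eigenvalues of $\gamma$ on $F^{2}$ are locally
constant there. By the algebraicity of Hodge loci (\cite{CDK}) each of its
components lies in an algebraic subset of the same dimension. This subset
is proper, as the family is not unitary. Again lemma~\ref{lem:closed}
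applies.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:rest}]
Let $Z$ be the union of the images in $S$ of the subsets given by
lemma~\ref{lem:isolated} for all charts. As $X_{s}$ is split, we have
$B=E^{\oplus h}$, compatibly with the filtration, $N$ and $\gamma$. Here
$E$ is two--dimensional, $F^{2}E$ is a line, and
$F^{2}=F^{3}\oplus(F^{2}E)^{\oplus h}$.

Suppose that $N|_{A}=0$ and $N|_{E}\neq0$. The kernel of $N|_{E}$ has slope
one, so by weak admissibility it differs from $F^{2}E$. Then
$F^{2}\cap\Ker N=F^{3}$. By \eqref{eq:ker} this contradicts the lemma, which
proves (1).

If $p$ is not a congruence prime, then proposition~\ref{prop:cong} and (1)
give $N=0$ and $\gamma\Omega=\zeta\Omega$ for some $\zeta$. By the lemma
$F^{2}\cap\Ker(\gamma-\zeta)$ is larger than $F^{3}$. So $\gamma=\zeta$ on
the line $F^{2}E$, and therefore on all of $F^{2}$. The second part of the
lemma gives $\zeta=\pm1$. Finally $\gamma$ has finite order and has
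determinant one on $A$ and on $E$, so $\gamma=\zeta$.
\end{proof}

\section{The Chebotarev theorem}\label{sec:cheb}

This section bounds the congruence primes in terms of the ramification. It
is the only place where (Z) is used. Let $A_{\ell}$ and $B_{\ell}$ come
from a threefold containing a weight four newform, possibly after a common
quadratic twist. Let $M$ be a squarefree integer. We assume that at all
primes $q\nmid M\ell$ both representations are unramified and pure of weight
three, with Frobenius polynomials in $\ZZ[T]$ independent of $\ell$. We say
that $q$ \emph{separates} $A$ and $B$ if no eigenvalue of Frobenius on $A$
is a root of unity times an eigenvalue on $B$.

\begin{prop}\label{prop:cheb}
\begin{enumerate}
\item Infinitely many primes that split completely in $k$ separate $A$ and
$B$.
\item The product $\Delta$ of all congruence primes satisfies
$\Delta\leq C(\log3M)^{C}$, where $C$ depends only on $h$.
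\end{enumerate}
\end{prop}

\begin{proof}
A quotient of two eigenvalues has degree at most $4h$ over $\QQ$. If it is
a root of unity, its order divides an integer $m$ depending only on $h$.
Over $\CC_{\ell}$, the Zariski closure of the image of $\Gal(\bar\QQ/k)$
contains the Hodge--Tate cocharacter (\cite{Sen}). This has weights $0,3$
on $A_{\ell}$ and $1,2$ on $B_{\ell}$. Hence $\Res_{\ell}(\sigma^{m})\neq0$
on a non--empty open subset of $\Gal(\bar\QQ/k)$, and the Chebotarev theorem
gives (1).

For $q\nmid M$ let $\delta_{q}\in\ZZ$ be the resultant of the two Frobenius
polynomials. Every congruence prime divides $q\delta_{q}$. So $\Delta$ is
finite by (1), and
\begin{equation}\label{eq:Delta}
\Delta\leq q\,(2q^{3/2})^{4h}\qquad\text{whenever }\delta_{q}\neq0 .
\end{equation}
Choose a prime $\ell\nmid\Delta$ with $\ell\ll\log3\Delta$. Let $k'$ be
obtained by adjoining $\sqrt M$ and $\sqrt\ell$ to the field cut out by the
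reductions of $A_{\ell}$ and $B_{\ell}$ modulo $\ell$. It has degree at most
$4\ell^{4+4h^{2}}$. It is unramified outside $2M\ell$ and ramified at every
prime dividing $M\ell$. By \cite[Prop.~6]{Serre} its discriminant satisfies
\[
\log|d_{k'}|\leq[k':\QQ]\bigl(\log2M\ell+\log[k':\QQ]\bigr).
\]

Statement (Z) implies that every conjugacy class of $\Gal(k'/\QQ)$ is the
Frobenius class of an unramified prime $q\leq c(\log|d_{k'}|)^{c}$, with $c$
absolute (\cite[Thm.~1.1, Cor.~1.2]{FSW}). Since $\ell$ is not a congruence
prime, we can choose the class so that $\ell\nmid\delta_{q}$. Then
\eqref{eq:Delta} gives
\[
\Delta\leq c'(\log3\Delta\cdot\log3M)^{c'}
\]
with $c'$ depending only on $h$. As $(\log3\Delta)^{c'}\ll\Delta^{1/2}$,
this implies (2).
\end{proof}

We will also need the finiteness lemma of Faltings
(\cite[Lemma~2.3]{LV}). For fixed $M$, $h$ and $\ell$ it says that there are
only finitely many such representations up to semisimplification. Combining
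it with proposition~\ref{prop:cheb} we get

\begin{cor}\label{cor:primes}
Let $C_{0}$ be a constant. There is a finite set of large primes, split in
$k$, such that every pair $A$, $B$ as above with $M\leq C_{0}\Delta$ is
separated by a prime $q\nmid M$ from this set.
\end{cor}

\begin{proof}
The inequality $\Delta\leq C(\log3C_{0}\Delta)^{C}$ bounds $\Delta$, and
hence $M$. So there are finitely many systems of Frobenius polynomials, and
we choose a prime for each of them.
\end{proof}

\section{Finiteness}\label{sec:finite}

In the last section we work at a single prime and complete the proofs.
At a prime $q$ where $N=0$, the representation $V_{q}$ becomes crystalline
over a finite extension of $\QQ_{q}$. Its Frobenius eigenvalues over such an
extension give a meaning to the statement that $q$ separates $A$ and $B$. In
the situations below, where the eigenvalues come from newforms or from a
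threefold with good reduction, this agrees with the meaning in
section~\ref{sec:cheb} (\cite{Saito1,KM}). A quadratic twist, even one
ramified at $q$, affects neither this condition nor the vanishing of $N$.

\begin{prop}\label{prop:oneprime}
Let $q$ be a large prime which splits completely in $k$. Consider the points
$s\in S(\QQ)$ such that $X_{s}$ contains a weight four newform, $N=0$ at
$q$, and $q$ separates $A$ and $B$. They lie in finitely many fibers
of $\mu$.
\end{prop}

\begin{proof}
A point $y$ above $s$ is defined over one of the finitely many extensions
$L_{0}$ of $\QQ_{q}$ of degree at most $|\Gamma|$. We may fix $L_{0}$ and the
reduction of $y$. Since $N=0$, we have $W_{2}=0$. So all the residues at this
point vanish, and $\nabla$ has no poles on its residue disc.

Horizontal sections trivialize $\mh$ on the disc. The bundle $\mh$ is a
summand of the log crystalline cohomology of $\my$, and its residues vanish.
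Hence in this trivialization the linear Frobenius of $X_{s}$ over $L_{0}$ is
an operator which does not depend on $y$ (cf.\ \cite[\S3]{LV}). By assumption
the plane $A$ is a sum of generalized eigenspaces of this operator. There are
finitely many such planes, so we may fix one. It defines a horizontal
subbundle $\mathcal A$.

All our points now lie in the analytic subset $\{\Omega\in\mathcal A\}$ of
a closed polydisc containing the $L_{0}$--points of the residue disc. This
subset has finitely many irreducible components. At our points
$F^{2}\cap\mathcal A=F^{3}$, so the same holds at a general point of any
component through one of them. A tangent vector $\xi$ to the component at
such a point satisfies $\nabla_{\xi}\Omega\in F^{2}\cap\mathcal A=F^{3}$. By
\eqref{eq:torelli} the map $\mu$ takes only finitely many values on the
component.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:general}]
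Part (1) was proved in section~\ref{sec:cong}. Part (2) follows from it and
from proposition~\ref{prop:cheb} with $M=M_{s}$. In part (3) we have
$M_{s}\leq C_{0}\Delta$ by (1), so corollary~\ref{cor:primes} and
proposition~\ref{prop:oneprime} apply.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
As explained in section~\ref{sec:results}, we may assume that the split
points are Zariski dense in $S$. Suppose that $\mu$ is not constant. We will
show that the split points outside the set $Z$ of
proposition~\ref{prop:rest} lie in finitely many fibers of $\mu$, which is a
contradiction.

\textbf{The family is not unitary.} Let $p$ be a large prime which is not a
congruence prime. By propositions~\ref{prop:dict} and~\ref{prop:rest}, either
$V_{p}$ or its twist by the quadratic character of conductor $p$ is
crystalline at $p$. Let $\chi$ be the product of these characters over the
finitely many primes of the second kind. By \cite{Saito1} every large prime
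which divides the level of $f\otimes\chi$ or of $g\otimes\chi$ is a
congruence prime. So the twisted pair satisfies $M\leq C_{0}\Delta$, where
$C_{0}$ is the product of the primes that are not large.
Corollary~\ref{cor:primes} and proposition~\ref{prop:oneprime} give the
assertion.

\textbf{The family is unitary.} On some chart $\gamma=\zeta\neq\pm1$ on
$F^{2}$, and $\gamma=\bar\zeta$ on $\bar F^{2}$. So $F^{2}$ is horizontal near
this chart, and hence on all of $S$. It follows that $\gamma$ commutes with
the monodromy group of $S(\CC)$. By lemma~\ref{lem:P} it lies in the Zariski
closure $G$ of this group, so it lies in the center of $G$. This center is
finite, because the identity component of $G$ is semisimple
(\cite[4.2.9]{Deligne}).

Fix a prime $\ell$. The arithmetic fundamental group of $S$ normalizes
$G_{\QQ_{\ell}}$, and the geometric one acts trivially on the center. So
there is a Galois number field $k'\supset k$, independent of $s$, such that
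$\Gal(\bar\QQ/k')$ commutes with $\gamma$ on $V_{\ell}$ for every
$s\in S(\QQ)$. If $X_{s}$ is split, then $\gamma$ preserves $A_{\ell}$,
because $A_{\ell}$ and $B_{\ell}$ have different Hodge--Tate weights. It is
not a scalar on $A_{\ell}$, being symplectic without the eigenvalues $\pm1$.
Hence $f$ has complex multiplication by a subfield of $k'$.

Choose a large prime $q$ which splits completely in $k'$. Then $A$ has slopes
$0$ and $3$ at $q$. So $q$ separates $A$ and $B$, and $N|_{A}=0$. Part (1) of
proposition~\ref{prop:rest} gives $N=0$, and
proposition~\ref{prop:oneprime} applies.
\end{proof}

\begin{example}
The congruences of section~\ref{sec:cong} can be seen in the split point
$-1/7$ of the Hulek--Verrill pencil (\cite{COES,XW}). Both newforms have
level $14$, and modulo $7$ the point reduces to the boundary point $\infty$.
The differences of the traces are all divisible by $7$:
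\[
\begin{array}{c|rrrrr}
q&5&11&13&17&19\\\hline
a_{q}(f)&-14&-28&18&74&80\\
a_{q}(g)&0&0&-4&6&2\\
a_{q}(f)-q\,a_{q}(g)&-14&-28&70&-28&42
\end{array}
\]
\end{example}

\begin{remark}
The assumption that only one weight two form occurs is used in
section~\ref{sec:rest}. If there are several, a prime may be multiplicative
for some of them and good for $f$ and for the others. We still have
$N\Omega=0$ there, but $F^{2}\cap\Ker N$ is larger than $F^{3}$, so
lemma~\ref{lem:isolated} gives no information. We do not know how to bound
such primes. Part (3) of theorem~\ref{thm:general} avoids them by hypothesis.
\end{remark}

\end{document}
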